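\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\anti}{\leftrightarrow}

\title{Antipodal points and isotropic covariance functions\\ on graphs with Euclidean edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderes, M{\o}ller and Rasmussen proved that every non-constant completely monotone function of the resistance metric $d_R$ is strictly positive definite on every graph with Euclidean edges, and that the geodesic metric $d_G$ has the same property on $1$-sums of cycles and trees. We show that both statements are cases of one necessary and sufficient condition. It involves the operator that sums a function over the antipodes of a point. If $\rho$ is the norm of this operator, then $(1-\theta)d_R+\theta d_G$ has the property if and only if $\theta\rho\le1$. The number $\rho$ is $0$ on trees and $1$ on the other $1$-sums of cycles and trees. On all remaining graphs it lies between $2$ and the number of independent cycles. For $d_G$ itself, we give an exact criterion for the exponential covariance on an arbitrary graph, and we show that the set of admissible decay rates can have isolated points. We also determine which completely monotone functions become valid on every graph once their range is short enough.
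\end{abstract}

\section{Introduction}\label{s:intro}

Data recorded along roads, rivers or dendrites call for random fields indexed by all points of a network. The simplest models have a covariance that is a function of distance, and which functions may be used depends on both the network and the distance. The basic result is Theorem~1 of \citet{AMR}. It states that, for a non-constant completely monotone function $C$,
\begin{enumerate}[(i)]
\item $C(d_R)$ is strictly positive definite on every graph with Euclidean edges, where $d_R$ is the resistance metric;
\item $C(d_G)$ is strictly positive definite on every finite sequential $1$-sum of cycles and trees, where $d_G$ is the geodesic metric.
\end{enumerate}
Their Theorem~2 identifies three paths between two points as an obstruction to (ii), and \citet{CHLT} proved that $d_G$ fails to be of negative type on every metric graph containing such a configuration. Recent extensions change the distance. \citet{BS} obtained (i) for a family of metrics that decreases from $d_R$, and hence moves away from $d_G\ge d_R$. \citet{Alegria} enlarged the class of admissible functions on trees by using a Hausdorff-type distance.

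Shortest-path distance is often the one of physical interest, yet (ii) already excludes a street network with two adjacent blocks. In this paper we determine, for each graph and with no condition on its edge lengths, exactly how far one can move from $d_R$ towards $d_G$ while keeping the conclusion of (i) and (ii). We then study $d_G$ itself on arbitrary graphs. Both questions are governed by the pairs of points that are joined by two disjoint shortest paths.

Our description of these pairs is a continuous version of the edge relation of \citet{Djokovic} and \citet{Winkler}, which was applied to metric embeddings by \citet{GW} and \citet{RW}. Opposite points on cycles are also the test points of \citet{CHLT}. The step taken here is to regard the relation as an operator on $L^2$ and to show that this operator gives conditions that are sufficient as well as necessary.

\subsection{Graphs with Euclidean edges and their antipodal points}

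We use the setting of \citet{AMR}. A \emph{graph with Euclidean edges} $\G$ is a finite simple connected graph $(\mathcal V,\mathcal E)$ in which each edge $e$ is identified with an interval $[0,\ell_e]$, and $\ell_e>0$ is the shortest-path distance between the ends of $e$. Its points are the vertices and all points of the edges. Any finite connected network, with loops and parallel edges allowed, takes this form when each edge is cut into three equal parts. We write $g=|\mathcal E|-|\mathcal V|+1$ for the number of independent cycles.

A finite sequential $1$-sum of cycles and trees is called a \emph{cactus}. Equivalently, each block of the graph is an edge or a cycle. A \emph{theta graph} consists of two points joined by $k\ge3$ otherwise disjoint branches, so that $g=k-1$. Integrals over $\G$ are taken with respect to length, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\G)$.

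\begin{defn}
Two distinct points $x,y\in\G$ are \emph{antipodal}, written $x\anti y$, if they are joined by two shortest paths that share only their endpoints. Let $n(x)$ be the number of antipodes of $x$. For $\beta\ge0$ put
\[
A_\beta F(x)=\sum_{y\anti x}\ee^{-\beta d_G(x,y)}F(y),\qquad \rho_\beta=\|A_\beta\|_{L^2\to L^2}.
\]
We call $A=A_0$ the \emph{antipodal operator} and write $\rho=\rho_0$.
\end{defn}

Section~\ref{s:geo} shows that $A_\beta$ is bounded and self-adjoint, and that it can be read off from the distances between vertices. On a tree $A=0$. On a cycle, $A$ is the rotation by half a turn.

\subsection{Summary of main results}

A kernel is called \emph{valid} if it is positive semi-definite. A function $C$ on $[0,\infty)$ is completely monotone if $C(t)=\int\ee^{-\zeta t}\mu(\mathrm d\zeta)$ for a finite positive measure $\mu$ on $[0,\infty)$. For a bounded measurable function $w\ge0$ on $\G$, let $d_{R,w}$ be the effective resistance when a piece of length $\mathrm dx$ has resistance $w(x)\dd x$; see Section~\ref{s:res}. For constant $w$ we have $d_{R,w}=w\,d_R$.

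\begin{thm}\label{t:main}
Let $\G$ be a graph with Euclidean edges and let $d=\theta d_G+d_{R,w}$, where $\theta\ge0$, and where $\theta>0$ or $\inf w>0$. The following are equivalent.
\begin{enumerate}[{\rm (I)}]
\item $C(d)$ is strictly positive definite for every non-constant completely monotone $C$.
\item $\ee^{-\beta d}$ is valid for every $\beta>0$.
\item $(\G,\sqrt d)$ embeds isometrically in a Hilbert space.
\item $\theta\langle F,AF\rangle\le\int(\theta+w)F^2$ for all $F\in L^2(\G)$.
\end{enumerate}
In particular, for $0\le\theta\le1$, the metric $(1-\theta)d_R+\theta d_G$ has these properties if and only if $\theta\rho\le1$.
\end{thm}

The next theorem locates the threshold.

\begin{thm}\label{t:rho}
If $\G$ is a tree, then $\rho=0$. If $\G$ is a cactus with at least one cycle, then $\rho=1$. In all other cases
\[
2\le\rho\le g .
\]
Every theta graph has $\rho=g$, whatever its branch lengths.
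\end{thm}

Taking $\theta=0$ in the last sentence of Theorem~\ref{t:main} gives (i) above. Taking $\theta=1$ gives (ii), together with its converse, which is the qualitative result of \citet{CHLT}. The intermediate values are new. On every graph with $g\ge1$ independent cycles one may take $\theta=1/g$, and this is optimal for each $g$. There is also a gap: as soon as $d_G$ fails, so does every $\theta>1/2$. For a rectangular grid with $M\ge2$ streets in one direction and $N\ge2$ in the other, arbitrarily spaced, a point inside a segment has one antipode on each parallel street. Hence $\rho=\max(M,N)-1$.

A non-constant weight gives a single metric that works on all graphs and leaves $d_G$ unchanged whenever this is possible.

\begin{corollary}\label{c:star}
Put $w_*=\max(n-1,0)$ and $d_*=d_G+d_{R,w_*}$. Then $d_*$ satisfies {\rm (I)} on every graph with Euclidean edges, and $d_*=d_G$ if and only if $\G$ is a cactus. Among all $w$ for which $d_G+d_{R,w}$ satisfies {\rm (I)}, the weight $w_*$ has the smallest integral.
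\end{corollary}

When (I) fails for $d_G$, individual covariance functions may still be valid. For the exponential class we have an exact criterion.

\begin{thm}\label{t:exp}
Let $\G$ be a graph with Euclidean edges and $\beta>0$. Then $\ee^{-\beta d_G}$ is valid if and only if
\begin{enumerate}[{\rm (a)}]
\item $\rho_\beta\le1$, and
\item the finite matrix $S_{\beta,\epsilon}$ defined in \eqref{e:S} is positive semi-definite for every $\epsilon>0$.
\end{enumerate}
If $\rho_\beta<1$, then {\rm (b)} is equivalent to the same condition on the single matrix $S_{\beta,0}$. If all edge lengths are integer multiples of some $\delta>0$, then $\rho_\beta$ is the largest eigenvalue of a finite non-negative matrix, and {\rm (b)} says that $\ee^{-\beta d_G}$ is valid on the finite set of points whose edge coordinates are multiples of $\delta/2$.
\end{thm}

Condition (a) is monotone in $\beta$, and one might expect validity to be a matter of a critical rate. This is false.

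\begin{thm}\label{t:isolated}
For every $r$ there is a graph with Euclidean edges for which the set
\[
\{\beta>0:\ee^{-\beta d_G}\text{ is valid}\}
\]
has at least $r$ isolated points. There is a graph with unit edge lengths for which this set equals $\{7\log2\}\cup[8\log2,\infty)$.
\end{thm}

On the last graph, each of the conditions (a) and (b) fails at some rate where the other holds. The examples are dual polar graphs. The corresponding question for the vertices alone is the positivity problem for $Q$-matrices \citep{Obata}, where such special parameter values are known for distance-regular graphs \citep{KOT,Voit}. What is new is that they can survive when all edge points are added.

Our last result determines the completely monotone functions for which (ii) extends to all graphs at short range.

\begin{thm}\label{t:short}
Let $C$ be non-constant and completely monotone, and put $C_0=C-C(\infty)$. The following are equivalent.
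\begin{enumerate}[{\rm (A)}]
\item On each graph with Euclidean edges, $C(\lambda d_G)$ is strictly positive definite for all sufficiently large $\lambda$.
\item On each theta graph with unit branch lengths, $C(\lambda d_G)$ is valid for all sufficiently large $\lambda$.
\item $tC_0(t)\big/\int_0^tC_0(s)\dd s\to0$ as $t\to\infty$.
\end{enumerate}
\end{thm}

Table~\ref{tab} applies this to the four classes of \citet{AMR}. The first two are integrable, so (C) holds. The other two decay like $t^{-\eta}$ with $\eta=\xi$ and $\eta=\alpha$, respectively, and then the ratio in (C) tends to $\max(1-\eta,0)$.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\emph{Class} & $C(t)$ & \emph{Parameters} & \emph{Condition}\\ \hline\\[-8pt]
Power exponential & $\exp(-\beta t^\alpha)$ & $0<\alpha\le1$ & none\\[3pt]
Mat\'ern & $\frac{2^{1-\alpha}}{\Gamma(\alpha)}(\beta t)^\alpha K_\alpha(\beta t)$ & $0<\alpha\le\frac12$ & none\\[3pt]
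Generalized Cauchy & $(1+\beta t^\alpha)^{-\xi/\alpha}$ & $0<\alpha\le1$, $\xi>0$ & $\xi\ge1$\\[3pt]
Dagum & $1-\{\beta t^\alpha/(1+\beta t^\alpha)\}^{\xi/\alpha}$ & $0<\alpha,\xi\le1$ & $\alpha=1$\\[3pt] \hline
\end{tabular}
\caption{The last column is necessary and sufficient for $C(d_G)$ to be valid on each graph for all sufficiently large $\beta$. Here $K_\alpha$ is the modified Bessel function of the second kind.}\label{tab}
\end{table}

Two things are left open. We do not describe all valid functions $C$ on a given graph. Also, when the edge lengths are incommensurable, we have no finite formula for the operator norm $\rho_\beta$ in general.

\subsection{Outline of the paper}

Section~\ref{s:metrics} expresses both metrics through flows and the antipodal operator. The proofs of its propositions are collected in the Appendix. Section~\ref{s:embed} proves Theorems~\ref{t:main} and~\ref{t:rho} and Corollary~\ref{c:star}. Section~\ref{s:cov} proves Theorem~\ref{t:exp} and the sufficiency part of Theorem~\ref{t:short}. Section~\ref{s:restr} contains the negative results, namely Theorem~\ref{t:isolated} and the necessity part of Theorem~\ref{t:short}.

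\section{The two metrics and the antipodal operator}\label{s:metrics}

\subsection{Notation and terminology}

Each edge carries a fixed orientation. We write $e(s)$ for the point of $e$ with coordinate $s$, and $e_0=e(0)$, $e_1=e(\ell_e)$. Let $H^1$ be the space of continuous functions $\phi$ on $\G$ that are absolutely continuous on each edge and satisfy $\phi'\in L^2(\G)$. Unless stated otherwise, a \emph{signed measure} $\nu$ has finite support. For a symmetric kernel $K$ we put $K[\nu]=\iint K\dd\nu\dd\nu$.

For each edge $e$ and vertex $v$, the function $s\mapsto d_G(e(s),v)$ has a unique maximum point. Let $V_0$ be the finite set consisting of these points and all vertices.

\subsection{Geodesic metric}\label{s:geo}

Let $e\ne f$ be edges and put $d_{ij}=d_G(e_i,f_j)$. For the purpose of the next proposition, reverse $f$ if necessary so that
\[
m=\tfrac12(d_{00}+d_{11}-d_{01}-d_{10})\ge0 .
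\]
Put $a=\frac12(\ell_e+\ell_f+d_{01}+d_{10})$, and describe $x=e(s)$ and $y=f(t)$ by the shifted coordinates
\[
p=s-\tfrac12(\ell_e+d_{10}-d_{00}),\qquad q=t-\tfrac12(\ell_f+d_{01}-d_{00}).
\]
Write $\hat p$ and $\hat q$ for the points of $[0,m]$ nearest to $p$ and $q$.

\begin{prop}\label{p:two}
The values $p=0,m$ and $q=0,m$ correspond to points of $V_0$ on the closed edges $e$ and $f$, and
\begin{equation}\label{e:dist}
d_G(x,y)=a-|p-\hat q|-|q-\hat q|=a-|\hat p-\hat q|-|p-\hat p|-|q-\hat q| .
\end{equation}
Moreover, for $x\in e\setminus V_0$ and $y\in\G$ the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $x\anti y$;
\item there are shortest paths to $y$ that leave $x$ in both directions;
\item $y$ lies on an edge $f\ne e$ and $0<p=q<m$.
\end{enumerate}
\end{prop}

Thus each ordered pair of distinct edges determines a possibly empty interval $I_{ef}=\{0<p<m\}$ of $e$ and an isometry $\tau_{ef}:I_{ef}\to I_{fe}$ with inverse $\tau_{fe}$. Up to finitely many pairs, the antipodal pairs are those of the form $(x,\tau_{ef}(x))$, and their distance is the constant $a=a_{ef}$. In the fixed orientations, $\tau_{ef}(s)=\sigma_{ef}s+c_{ef}$ with $\sigma_{ef}=\sigma_{fe}=\pm1$. For almost every $x\in e$,
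\[
A_\beta F(x)=\sum_{f:\,x\in I_{ef}}\ee^{-\beta a_{ef}}F(\tau_{ef}(x)).
\]
We also need the signed version
\[
\tilde A_\beta F(x)=\sum_{f:\,x\in I_{ef}}\sigma_{ef}\,\ee^{-\beta a_{ef}}F(\tau_{ef}(x)),\qquad \tilde A=\tilde A_0 .
\]
Both operators are bounded and self-adjoint. Since $A_\beta$ has non-negative coefficients, $\rho_\beta$ is the supremum of $\langle F,A_\beta F\rangle$ over unit vectors $F$.

\subsection{Resistance metric}\label{s:res}

Let $\nu$ be a signed measure of total mass zero. A function $J\in L^2(\G)$ is a \emph{flow for $\nu$} if
\[
\int\phi\dd\nu=\int\phi'J\qquad\text{for all }\phi\in H^1 .
\]
For example, the signed indicator function of a path from $x$ to $y$ is a flow for $\delta_y-\delta_x$. Every flow is a step function, and every step function is a flow for exactly one $\nu$. The flows for $\nu=0$ form a finite-dimensional space. We define
\[
d_{R,w}(x,y)=\min\Big\{\int wJ^2:\ J\text{ is a flow for }\delta_y-\delta_x\Big\}.
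\]
For $w=1$, Hilbert space duality turns the minimum into $\sup\{(\phi(x)-\phi(y))^2:\int\phi'^2\le1\}$. This equals $d_R(x,y)$ by Proposition~5 of \citet{AMR}, and the resulting formula is Thomson's principle.

\begin{prop}\label{p:energy}
Let $\nu$ be a signed measure of total mass zero. Then $-\frac12d_{R,w}[\nu]$ is the minimum of $\int wJ^2$ over the flows $J$ for $\nu$. For every such flow,
\[
-\tfrac12d_G[\nu]=\langle J,(I-\tilde A)J\rangle .
\]
\end{prop}

\subsection{Properties of the antipodal operator}

The signs in $\tilde A_\beta$ can be removed by testing with rapidly oscillating functions.

\begin{prop}\label{p:sign}
For $\beta\ge0$ and $J\in L^2(\G)$ we have $|\langle J,\tilde A_\beta J\rangle|\le\langle|J|,A_\beta|J|\rangle$. Moreover, there is a sequence $\omega_j\to\infty$ such that, for every $F\in L^2(\G)$ and every bounded measurable $w$, the functions $J_j(e(s))=\sqrt2\,F(e(s))\sin(\omega_js)$ satisfy
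\[
\langle J_j,\tilde A_\beta J_j\rangle\to\langle F,A_\beta F\rangle,\qquad \int wJ_j^2\to\int wF^2 .
\]
\end{prop}

A \emph{bond} is the set of edges between two complementary non-empty vertex sets that both induce connected subgraphs. Bonds are the minimal sets of edges whose removal disconnects the graph. Each bond lies in one block, and it meets every cycle in an even number of edges.

\begin{prop}\label{p:bond}
For $x\notin V_0$, the $n(x)+1$ edges that contain $x$ or an antipode of $x$ form a bond $B(x)$.
\end{prop}

\section{Hilbert space embedding of $\theta d_G+d_{R,w}$}\label{s:embed}

We use the following results of \citet{Sch1,Sch2}; see Theorem~6 and Corollary~1 of \citet{AMR}.

\begin{thm}[Schoenberg]\label{t:sch}
Let $d\ge0$ be a symmetric kernel that vanishes exactly on the diagonal. Then each of {\rm (I)}, {\rm (II)} and {\rm (III)} in Theorem~\ref{t:main} holds if and only if $d$ is of negative type, that is, $d[\nu]\le0$ for every signed measure $\nu$ of total mass zero.
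\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The assumption on $\theta$ and $w$ ensures that $d(x,y)>0$ for $x\ne y$. By Proposition~\ref{p:energy}, for $\nu$ of total mass zero,
\begin{equation}\label{e:key}
-\tfrac12d[\nu]=\min\big\{\langle J,(\theta+w-\theta\tilde A)J\rangle:\ J\text{ is a flow for }\nu\big\}.
\end{equation}
If (IV) holds, then $\theta\langle J,\tilde AJ\rangle\le\theta\langle|J|,A|J|\rangle\le\int(\theta+w)J^2$ for every $J$. Hence $d$ is of negative type.

Conversely, let $d$ be of negative type. Every step function $J$ is a flow for some $\nu$, so \eqref{e:key} gives $\langle J,(\theta+w-\theta\tilde A)J\rangle\ge0$. By density this holds for all $J\in L^2(\G)$. Applying it to the functions $J_j$ of Proposition~\ref{p:sign} and letting $j\to\infty$ gives (IV).

Theorem~\ref{t:sch} now yields the equivalences. For the last assertion take $w=1-\theta$.
\end{proof}

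The failure of (IV) affects more than the exponential class. If $d[\nu]>0$ for some $\nu$ of total mass zero, and $C(t)=C(0)-ct+o(t)$ with $c>0$, then $C(\lambda d)[\nu]=-c\lambda d[\nu]+o(\lambda)$ is negative for all small $\lambda>0$.

\begin{proof}[Proof of Theorem~\ref{t:rho}]
The inequality $2|F(x)F(y)|\le F(x)^2+F(y)^2$ gives
\begin{equation}\label{e:schur}
|\langle F,AF\rangle|\le\int nF^2 .
\end{equation}
In the other direction, testing with an indicator function shows that
\begin{equation}\label{e:lower}
\rho\ge j\quad\text{if almost every point of a set $U$ of positive length has at least $j$ antipodes in $U$.}
\end{equation}
The two sides of a bond are connected, so together they contain at least $|\mathcal V|-2$ edges. A bond therefore has at most $g+1$ edges. By Proposition~\ref{p:bond} we have $n\le g$ off $V_0$, and \eqref{e:schur} gives $\rho\le g$. This settles the case of trees.

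In a cactus every bond has at most two edges, so $n\le1$ off $V_0$, with equality on the cycles. If there is a cycle, then $\rho=1$ by \eqref{e:schur} and \eqref{e:lower}.

Now suppose that some block is neither an edge nor a cycle, and let $Z$ be a shortest cycle in it. Distances along $Z$ agree with $d_G$, since a shortcut would stay in the block and create a shorter cycle. As the block is $2$-connected and differs from $Z$, it contains a path $P$ that joins two distinct vertices $u,v$ of $Z$ and is otherwise disjoint from $Z$. Let $Z_1$ and $Z_2$ be the arcs of $Z$ from $u$ to $v$, where $Z_1$ is not the longer one. Take $x\in Z_1\setminus V_0$. The point of $Z$ opposite to $x$ is an antipode of $x$ and lies on an edge of $Z_2$. The cycle $Z_1\cup P$ meets $B(x)$ in the edge containing $x$, and hence in a second edge. So $B(x)$ has at least three edges, and the set $U=\{x\notin V_0:n(x)\ge2\}$ has positive length.

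Let $x\in U$ and let $y\notin V_0$ be an antipode of $x$. If $n(y)=1$, then $B(y)$ would be a proper subset of $B(x)$, which is impossible for bonds. Hence $y\in U$, and \eqref{e:lower} gives $\rho\ge2$.

Finally, let $\G$ be a theta graph whose shortest branch has length $\ell$. On each branch, measure the signed offset $s$ from the midpoint towards the same branch point. For $|s|<\ell/2$, consider the points with offsets $s$ and $-s$ on two branches of lengths $\ell'$ and $\ell''$. The two routes within these branches both have length $(\ell'+\ell'')/2$, and a route through a third branch is longer by at least $\ell-2|s|$. So the two points are antipodal, and \eqref{e:lower} with $U=\{|s|<\ell/2\}$ gives $\rho\ge g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:star}]
Since $n\le1+w_*$, inequality \eqref{e:schur} gives (IV) for $\theta=1$ and $w=w_*$. On a cactus $w_*=0$ almost everywhere, so $d_*=d_G$. On any other graph $d_G$ fails (I), so $d_*\ne d_G$. If $w$ satisfies (IV) with $\theta=1$, take $F$ to be the indicator function of $\{n\ge1\}$. Then $\langle F,AF\rangle=\int n$, and (IV) gives $\int w\ge\int w_*$.
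\end{proof}

\section{Isotropic covariance functions with respect to $d_G$}\label{s:cov}

Write $K_\beta=\ee^{-\beta d_G}$. We separate the values on a finite set from Ornstein--Uhlenbeck bridges between its points. This parallels the use of Brownian bridges by \citet{AMR} and the bridge representation of \citet{BSW}. In the present case, bridges on antipodal intervals interact.

\subsection{The exponential class}

Fix $\beta>0$ and a finite set $V\supset V_0$. On $H^1$ use the inner product
\[
(\phi,\psi)_\beta=\frac1{2\beta}\int(\phi'\psi'+\beta^2\phi\psi),
\]
with norm $\|\cdot\|_\beta$, and let $H$ be the subspace of functions that vanish on $V$. Suppose that $y$ has position $t$ in a component of $\G\setminus V$ of length $L$. Let $\Gamma_y\in H$ vanish outside that component and take the value
\[
\frac{2\sinh(\beta\min(s,t))\,\sinh(\beta(L-\max(s,t)))}{\sinh(\beta L)}
\]
at position $s$. Put $\Gamma_y=0$ for $y\in V$.

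For $\phi\in H^1$ and $y\notin V$, integration by parts shows that $(\phi,\Gamma_y)_\beta$ equals $\phi(y)$ minus a fixed linear combination of the values of $\phi$ at the two ends of the component. Hence $\Gamma$ is the reproducing kernel of $H$, and $\|\Gamma_y\|_\beta^2=\Gamma_y(y)\le1$. It also follows that every signed measure $\nu$ has a representation
\begin{equation}\label{e:rep}
\int\phi\dd\nu=\sum_{v\in V}\gamma_v\phi(v)+(\phi,u)_\beta,\qquad \phi\in H^1,
\end{equation}
with $\gamma\in\mathbb R^V$ and $u=\sum_y\nu(\{y\})\Gamma_y$. The pairs $(\gamma,u)$ obtained in this way are dense in $\mathbb R^V\times H$.

\begin{lemma}\label{l:green}
For $u\in H$ we have $A_\beta u\in H^1$ and $(A_\beta u)'=\tilde A_\beta u'$. Moreover,
\[
(K_\beta(\cdot,y),u)_\beta=u(y)-A_\beta u(y)\qquad\text{for all }y\in\G .
\]
\end{lemma}

\begin{proof}
Let $y$ lie on the closed edge $f$. For $e\ne f$, let $z_e$ be the point of $e$ with $p=\hat q$. If $0<q<m$, then $d_G(z_e,y)=a_{ef}$. Otherwise $z_e\in V_0$ and $u(z_e)=0$. Since $u$ vanishes on $V_0$, Proposition~\ref{p:two} gives
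\[
A_\beta u(y)=\sum_{e\ne f}\ee^{-\beta a_{ef}}u(z_e).
\]
This function of $y$ vanishes at the ends of $f$, is absolutely continuous on $f$, and has derivative $\tilde A_\beta u'$.

Now integrate by parts on each edge. There are no boundary terms. On $f$, the function $K_\beta(\cdot,y)$ is $\ee^{-\beta|\cdot-t|}$, and it contributes $u(y)$. On $e\ne f$, by \eqref{e:dist}, it is $K_\beta(z_e,y)\,\ee^{\beta|p-\hat q|}$, and it contributes $-K_\beta(z_e,y)u(z_e)=-\ee^{-\beta a_{ef}}u(z_e)$.
\end{proof}

Let $Tu$ be the orthogonal projection of $A_\beta u$ onto $H$. By Lemma~\ref{l:green},
\begin{equation}\label{e:T}
(Tu,\tilde u)_\beta=\frac1{2\beta}\big\{\langle\tilde A_\beta u',\tilde u'\rangle+\beta^2\langle A_\beta u,\tilde u\rangle\big\},\qquad u,\tilde u\in H .
\end{equation}
So $T$ is self-adjoint on $H$, and $\|T\|\le\rho_\beta$. For $v\in V$ put $h_v=\sum_{z\anti v}K_\beta(v,z)\Gamma_z$, so that $(h_v,u)_\beta=A_\beta u(v)$ for $u\in H$. For $\epsilon\ge0$ with $\rho_\beta<1+\epsilon$, define the $V\times V$ matrix
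\begin{equation}\label{e:S}
S_{\beta,\epsilon}(v,v')=K_\beta(v,v')-\sum_{j=0}^\infty\frac{(T^jh_v,h_{v'})_\beta}{(1+\epsilon)^{j+1}} .
\end{equation}
The series converges geometrically to $((1+\epsilon-T)^{-1}h_v,h_{v'})_\beta$.

\begin{proof}[Proof of Theorem~\ref{t:exp}]
Let $\nu$ correspond to $(\gamma,u)$ in \eqref{e:rep}. By Lemma~\ref{l:green},
\[
\int K_\beta(x,\cdot)\,\nu(\mathrm dx)=\sum_v\gamma_vK_\beta(v,\cdot)+u-A_\beta u .
\]
Applying \eqref{e:rep} to this function, and Lemma~\ref{l:green} once more, we obtain
\begin{equation}\label{e:block}
K_\beta[\nu]=\sum_{v,v'}\gamma_v\gamma_{v'}K_\beta(v,v')-2\sum_v\gamma_v(h_v,u)_\beta+((I-T)u,u)_\beta .
\end{equation}
By density, $K_\beta$ is valid if and only if the right-hand side is non-negative on $\mathbb R^V\times H$.

Suppose that it is. Taking $\gamma=0$ gives $T\le I$. Let $F$ be smooth on the edges and zero near $V$, and put $u_j(e(s))=-\sqrt2\,\omega_j^{-1}F(e(s))\cos(\omega_js)$, with $\omega_j$ and $J_j$ as in Proposition~\ref{p:sign}. Then $u_j\to0$ and $u_j'-J_j\to0$ in $L^2(\G)$. By \eqref{e:T},
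\[
0\le2\beta\,((I-T)u_j,u_j)_\beta\to\langle F,F\rangle-\langle F,A_\beta F\rangle .
\]
Such functions $F$ are dense in $L^2(\G)$, so (a) is necessary.

Now assume (a). The form \eqref{e:block} is non-negative if and only if it is non-negative after adding $\epsilon\|u\|_\beta^2$, for every $\epsilon>0$. The minimum of the modified form over $u$ is $\gamma^{\mathsf T}S_{\beta,\epsilon}\gamma$. This proves the criterion. If $\rho_\beta<1$, we can minimize directly with $\epsilon=0$.

Finally, let all edge lengths be multiples of $\delta$, and let $V$ be the set of points whose coordinates are multiples of $\delta/2$. The ends of the intervals $I_{ef}$ and the offsets $c_{ef}$ are multiples of $\delta/2$. So $V\supset V_0$, and each $\tau_{ef}$ maps components of $\G\setminus V$ onto components. All antipodes of points of $V$ therefore lie in $V$. Hence $h_v=0$, and $S_{\beta,\epsilon}$ is the restriction of $K_\beta$ to $V$. The operator $A_\beta$ acts on functions that are constant on each component as a finite symmetric non-negative matrix. Its largest eigenvalue is $\rho_\beta$, because by the Cauchy--Schwarz inequality $\langle F,A_\beta F\rangle$ does not decrease when $F$ is replaced on each component by its root mean square.
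\end{proof}

\subsection{Completely monotone functions of short range}

For a signed measure $\nu$, let $\|\nu\|_*$ be the supremum of $\int\phi\dd\nu$ over all $\phi\in H^1$ with $\int(\phi^2+\phi'^2)\le1$. It is positive unless $\nu=0$.

\begin{lemma}\label{l:bounds}
There are constants $\beta_1,c_1,c_2>0$, depending only on $\G$, such that for every signed measure $\nu$,
\[
K_\beta[\nu]\ge c_1\beta^{-1}\|\nu\|_*^2\quad(\beta\ge\beta_1),\qquad
K_\beta[\nu]\ge-c_2\beta\|\nu\|_*^2\quad(0<\beta\le\beta_1).
\]
\end{lemma}

\begin{proof}
Below, $c$ denotes constants that depend only on $\G$. Take $V=V_0$. As $\beta\to\infty$, the restriction of $K_\beta$ to $V$ tends to the identity matrix, $\|T\|\le\rho_\beta\to0$, and $\|h_v\|_\beta\to0$. So \eqref{e:block} gives $K_\beta[\nu]\ge\frac12(|\gamma|^2+\|u\|_\beta^2)$ for all $\beta$ beyond some $\beta_1\ge1$. For such $\beta$ we have
\[
\sum_{v\in V}\phi(v)^2+\|\phi\|_\beta^2\le c\beta\int(\phi^2+\phi'^2),
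\]
so \eqref{e:rep} gives $\|\nu\|_*^2\le c\beta(|\gamma|^2+\|u\|_\beta^2)$. This proves the first bound.

For the second, fix a vertex $o$ and write $\nu=m_0\delta_o+\nu_0$, where $m_0=\nu(\G)$. Then $|m_0|\le c\|\nu\|_*$ and
\[
\Big|\int\phi\dd\nu_0\Big|=\Big|\int(\phi-\phi(o))\dd\nu\Big|\le c\|\nu\|_*\|\phi'\|_{L^2}.
\]
Hence $\nu_0$ has a flow $J$ with $\|J\|_{L^2}\le c\|\nu\|_*$. We have
\[
K_\beta[\nu]=m_0^2+2m_0\int K_\beta(o,\cdot)'J+K_\beta[\nu_0],\qquad |K_\beta(o,\cdot)'|\le\beta .
\]
Fix $x=e(s)\notin V_0$. By \eqref{e:dist}, the function $t\mapsto\partial_sK_\beta(e(s),f(t))$ is piecewise smooth, with derivative at most $\beta^2$ in absolute value. It jumps only where $f(t)$ is $x$ or an antipode of $x$, and then by at most $2\beta$. Writing $K_\beta[\nu_0]$ as the integral of $J(x)J(y)$ against $\partial_s\partial_tK_\beta$, we get
\[
|K_\beta[\nu_0]|\le\beta^2\|J\|_{L^1}^2+2\beta\langle|J|,(I+A)|J|\rangle\le c\beta\|\nu\|_*^2,\qquad 0<\beta\le\beta_1 .
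\]
The second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:short}, {\rm (C)} $\Rightarrow$ {\rm (A)}]
Write $C_0(t)=\int_{(0,\infty)}\ee^{-\zeta t}\mu(\mathrm d\zeta)$ and put $t=\lambda/\beta_1$. Then $\mu((0,1/t))\le\ee\,C_0(t)$, and
\[
\int_0^tC_0=\int\frac{1-\ee^{-\zeta t}}{\zeta}\,\mu(\mathrm d\zeta)\le\ee\,tC_0(t)+\int_{[1/t,\infty)}\frac{\mu(\mathrm d\zeta)}{\zeta}.
\]
Since $C(\lambda d_G)[\nu]\ge\int K_{\lambda\zeta}[\nu]\,\mu(\mathrm d\zeta)$, Lemma~\ref{l:bounds} gives
\[
C(\lambda d_G)[\nu]\ge\Big\{\frac{c_1}{\beta_1t}\int_0^tC_0-\ee\Big(\frac{c_1}{\beta_1}+c_2\beta_1\Big)C_0(t)\Big\}\|\nu\|_*^2 .
\]
By (C), the expression in braces is positive for all large $t$.
\end{proof}

\section{Restrictions on the decay rate and on the tail}\label{s:restr}

\subsection{Isolated decay rates}

\begin{proof}[Proof of Theorem~\ref{t:isolated}]
Let $\G$ be the dual polar graph $D_N(2)$ with unit edge lengths. We need only the following facts \citep[Theorem~9.4.3]{BCN}. The graph is bipartite and distance-regular of diameter $N$, with intersection numbers $c_j=2^j-1$ and $b_j=2^N-2^j$. Its adjacency eigenvalues are $\vartheta_i=2^{N-i}-2^i$ for $0\le i\le N$.

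Because the graph is bipartite, $V_0=\mathcal V$. We take $V=\mathcal V$. By Proposition~\ref{p:two}, vertices have no antipodes outside $V$, so $h_v=0$. Put $z=\ee^{-\beta}$.

\emph{Condition {\rm (b)}.} Let $D_j$ be the distance-$j$ matrix of the vertices, and let $P_i(z)$ be the eigenvalue of $\sum_jz^jD_j$ on the eigenspace of $\vartheta_i$. Multiplying the relation $D_1D_j=b_{j-1}D_{j-1}+c_{j+1}D_{j+1}$ by $z^{j+1}$ and summing over $j$ gives
\[
(1-z^2)P_i(2z)=(1+\vartheta_iz-2^Nz^2)P_i(z)=(1-2^iz)(1+2^{N-i}z)P_i(z).
\]
Together with $P_i(0)=1$, this determines the coefficients of $P_i$ recursively. Therefore
\[
P_i(z)=\prod_{l=0}^{i-1}(1-2^lz)\prod_{l=0}^{N-i-1}(1+2^lz).
\]
So (b) holds if and only if $z\le2^{1-N}$ or $z=2^{-j}$ for an integer $j$ with $1\le j\le N-2$.

\emph{Condition {\rm (a)}.} For distinct edges $e,f$ we have $m\in\{0,1\}$. The value $m=1$ occurs exactly when $d_{00}=d_{11}=j$ and $d_{01}=d_{10}=j-1$ for some $j\ge2$, and then $a=j$. Fix $e$ and $j$. The number of vertices at distance $j$ from a given vertex is
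\[
k_j=\frac{b_0\cdots b_{j-1}}{c_1\cdots c_j}=2^{\binom j2}\binom Nj_{\!2},
\]
where the last factor is a Gaussian binomial coefficient. There are $k_jc_j/k_1$ choices of $f_0$. Of the $c_j$ neighbours of $f_0$ that are closer to $e_0$, exactly $c_{j-1}$ are also closer to $e_1$. The other $c_j-c_{j-1}$ are the choices of $f_1$. The count does not depend on $e$, so the matrix of Theorem~\ref{t:exp} has constant row sums. By Gauss's binomial theorem,
\[
\rho_\beta=\sum_{j=2}^N2^{\binom j2}\binom{N-1}{j-1}_{\!2}2^{j-1}z^j=z\Big\{\prod_{l=2}^N(1+2^lz)-1\Big\}.
\]
For $z\le2^{r+1-N}$ this is at most $2^{r+1-N}\prod_{l=-\infty}^{r+1}(1+2^l)$, which is less than $1$ when $N$ is large. The rates $\beta=(N-1-i)\log2$ with $1\le i\le r$ are then valid and isolated.

For $N=9$, the formula gives $\rho_\beta<0.54$ at $z=2^{-7}$ and $\rho_\beta>9$ at $z=2^{-6}$. As $\rho_\beta$ increases with $z$, the valid rates form the set $\{7\log2\}\cup[8\log2,\infty)$.
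\end{proof}

\subsection{Slowly decaying covariance functions}

\begin{proof}[Proof of Theorem~\ref{t:short}, {\rm (A)} $\Rightarrow$ {\rm (B)} $\Rightarrow$ {\rm (C)}]
The first implication is trivial. Assume (B), and let $\mu$ represent $C_0$ as before. Fix a smooth even function $\psi\ne0$ that is supported in $[-\frac12,\frac12]$ and has integral zero. Put
\[
\Phi(x)=\iint\psi(s)\psi(t)\,\ee^{-x|s-t|}\dd s\dd t,\qquad \chi(x)=\min(x,1/x).
\]
Then $\Phi(0)=0$ and $\Phi'(0)=2\int(\int_{-\infty}^s\psi)^2\dd s>0$. Hence there are constants $c,c_0,x_0>0$ such that, for $x>0$,
\[
|\Phi(x)|\le c\chi(x),\qquad \Phi(-x)\le c\,\ee^x,\qquad \Phi(-x)\le-c_0x\quad\text{if }x\le x_0 .
\]

Consider the theta graph with $k$ unit branches, and let $s,t$ denote offsets from the midpoints. The distance is $|s-t|$ within a branch and $1-|s+t|$ between different branches. For $\kappa\ge2$, place the density $\kappa\psi(\kappa s)$ on every branch. A continuous valid kernel gives this measure non-negative energy, by Riemann sums, and the constant $C(\infty)$ contributes nothing. Since $\psi$ is even, for all large $\lambda$ we obtain
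\begin{equation}\label{e:theta}
\int\big\{\Phi(\beta/\kappa)+(k-1)\,\ee^{-\beta}\Phi(-\beta/\kappa)\big\}\,\mu(\mathrm d\zeta)\ge0,\qquad\text{where }\beta=\lambda\zeta .
\end{equation}
The bounds on $\Phi$ give $\Phi(\beta/\kappa)\le c\kappa\chi(\beta)$ and
\[
\kappa\,\ee^{-\beta}\Phi(-\beta/\kappa)\le-c_0\beta\ee^{-\beta}+\eta_\kappa\chi(\beta),\qquad
\eta_\kappa=\kappa\sup_{b>x_0\kappa}\frac{c\,\ee^{-b/2}+c_0b\,\ee^{-b}}{\chi(b)} .
\]
Note that $\eta_\kappa\to0$ as $\kappa\to\infty$. Inserting these bounds in \eqref{e:theta} yields
\begin{equation}\label{e:ratio}
c_0\int\beta\ee^{-\beta}\,\mu(\mathrm d\zeta)\le\Big(\frac{c\kappa^2}{k-1}+\eta_\kappa\Big)\int\chi(\beta)\,\mu(\mathrm d\zeta).
\end{equation}

Let $M(\lambda)=\int_0^\lambda t|C_0'(t)|\dd t=\int_0^\lambda C_0-\lambda C_0(\lambda)$. Then $M'(\lambda)=\int\beta\ee^{-\beta}\mu(\mathrm d\zeta)$, and
\[
\frac{M(\lambda)}\lambda=\int\frac{1-(1+\beta)\ee^{-\beta}}{\beta}\,\mu(\mathrm d\zeta)\ge c'\int\chi(\beta)\,\mu(\mathrm d\zeta)
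\]
for an absolute constant $c'>0$. In \eqref{e:ratio} let $\lambda\to\infty$, then $k\to\infty$, and then $\kappa\to\infty$. This shows that $\lambda M'(\lambda)/M(\lambda)\to0$.

Given $0<\epsilon<1/2$, we therefore have $tM'(t)\le\epsilon M(t)$ for all $t\ge\lambda$, once $\lambda$ is large. In particular $M(t)\le M(\lambda)(t/\lambda)^{1/2}$ for these $t$, and
\[
\lambda C_0(\lambda)=\lambda\int_\lambda^\infty\frac{M'(t)}t\dd t\le\epsilon\lambda\int_\lambda^\infty\frac{M(t)}{t^2}\dd t\le2\epsilon M(\lambda)\le2\epsilon\int_0^\lambda C_0 .
\]
This is (C).
\end{proof}

\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{p:two}}

On $e$ we have $d_G(e(s),f_j)=\min(s+d_{0j},\,\ell_e-s+d_{1j})$. This is largest at $s=\frac12(\ell_e+d_{1j}-d_{0j})$, which lies in $[0,\ell_e]$ by the triangle inequality. These two points, for $j=0$ and $j=1$, are $p=0$ and $p=m$. The same argument applies to $f$.

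A path from $x\in e$ to $y\in f$ leaves $e$ at some $e_i$ and enters $f$ at some $f_j$. For $(i,j)=(0,1),(1,0),(0,0),(1,1)$, the least possible lengths are, respectively,
\begin{equation}\label{e:four}
a+p-q,\qquad a-p+q,\qquad a+p+q,\qquad a+2m-p-q .
\end{equation}
Their minimum is $a-|p-q|$ if $0\le q\le m$. It is $a-|p|+q$ if $q<0$, and $a-|p-m|-(q-m)$ if $q>m$. This is the first formula in \eqref{e:dist}. The second follows from $|p-\hat q|=|p-\hat p|+|\hat p-\hat q|$.

Now let $x\in e\setminus V_0$. Clearly (1) implies (2). Assume (2). Then $y$ is not on the closed edge $e$, since the only shortest path from $x$ to such a point runs along $e$. So $y$ lies on an edge $f\ne e$, and $d_G(\cdot,y)$ has a local maximum at $x$. By \eqref{e:dist}, $p=\hat q$. As $x\notin V_0$, we have $p\notin\{0,m\}$, and (3) follows.

Assume (3). The first two numbers in \eqref{e:four} equal $a$, and the last two are larger. So there is a shortest path through $e_0$ and $f_1$, and another through $e_1$ and $f_0$. Suppose that they share a point other than $x$ and $y$. Following the first up to that point and the second afterwards gives a shortest path that leaves $e$ at $e_0$ and enters $f$ at $f_0$. Its length is at least $a+p+q>a$, a contradiction. Hence (1) holds. \qed

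\subsection{Proofs of Propositions~\ref{p:energy}, \ref{p:sign} and \ref{p:bond}}

\begin{proof}[Proof of Proposition~\ref{p:energy}]
The minimum of $\int wJ^2$ over the flows for $\nu$ is the square of a quotient of a Hilbert seminorm, so it is a quadratic form in $\nu$. It takes the value $d_{R,w}(x,y)$ at $\delta_y-\delta_x$. By polarization it equals $-\frac12d_{R,w}[\nu]$.

For the second formula, both sides are quadratic forms in the step function $J$. It suffices to compare the associated bilinear forms on the indicator functions of $[s,s']\subset e$ and $[t,t']\subset f$. For a function $h(s,t)$, put $\Delta h=h(s',t')-h(s',t)-h(s,t')+h(s,t)$. The bilinear form on the left is $-\frac12\Delta d_G$.

If $e=f$, this is $-\frac12\Delta|s-t|$, the length of $[s,s']\cap[t,t']$. That is the contribution of $I$, while $\tilde A$ contributes zero. If $e\ne f$, orient $f$ so that $m\ge0$; a reversal changes the sign of both sides. By \eqref{e:dist},
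\[
-\tfrac12\Delta d_G=\tfrac12\Delta|\hat p-\hat q| ,
\]
which is minus the length of $[p,p']\cap[q,q']\cap[0,m]$. That is the contribution of $-\tilde A$, while $I$ contributes zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sign}]
The first inequality is the triangle inequality. There are finitely many offsets $c_{ef}$, so Dirichlet's theorem on simultaneous approximation gives a sequence $\omega_j\to\infty$ with $\exp(\mathrm i\,\omega_jc_{ef})\to1$ for all of them. Then, uniformly in $s$,
\[
\sigma_{ef}\sin(\omega_j\tau_{ef}(s))=\sin(\omega_js+\sigma_{ef}\omega_jc_{ef})=\sin(\omega_js)+o(1).
\]
Hence $\tilde A_\beta J_j-\sqrt2\sin(\omega_js)\,A_\beta F\to0$ in $L^2(\G)$. Both limits now follow from $2\sin^2(\omega_js)=1-\cos(2\omega_js)$ and the Riemann--Lebesgue lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bond}]
Let $x\in e\setminus V_0$. By Proposition~\ref{p:two}, all shortest paths from $x$ to a given vertex start in the same direction. Let $W_i$ be the set of vertices for which this direction is towards $e_i$. Then $e_i\in W_i$, and every vertex on a shortest path from $x$ to a member of $W_i$ belongs to $W_i$. So $W_0$ and $W_1$ partition $\mathcal V$ and induce connected subgraphs, and $e$ joins them.

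Let $f\ne e$. We have $\hat q=0$ at $f_0$ and $\hat q=m$ at $f_1$. By \eqref{e:dist}, $f_0\in W_0$ if and only if $p<0$, and $f_1\in W_0$ if and only if $p<m$. Since $p\notin\{0,m\}$, the edge $f$ joins $W_0$ to $W_1$ exactly when $0<p<m$. By Proposition~\ref{p:two}, this happens exactly when $f$ contains an antipode of $x$, and that antipode is unique in $f$.
\end{proof}

\end{document}
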